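# An elementary disproof of Hedetniemi's conjecture for Shannon OR-capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeiss proved that for every integer $m\ge7$ there is a graph $G$ whose Shannon OR-capacity exceeds $m$, while that of $G\times K_m$ is at most $m-\frac14$. His proof rests on Zuiddam's duality theorem and Vrana's convexity theorem for the asymptotic spectrum of graphs. We give a short, self-contained proof that only counts codewords. The same counting lemma gives his asymptotic separation theorem, with the same bound.

## 1. Introduction

Graphs are finite, simple and nonempty. In the *categorical product* $X\times Y$, two pairs of vertices are adjacent if they are adjacent in both coordinates. In the *OR-product* $XY$, they are adjacent if they are adjacent in at least one coordinate. A *code of length $n$ for $X$* is a clique in the OR-power $X^n$. That is, it is a set of words over $V(X)$, any two of which have adjacent letters in some position. The *Shannon OR-capacity* is

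$$C(X)=\lim_{n\to\infty}\omega(X^n)^{1/n}=\sup_{n\ge1}\omega(X^n)^{1/n}.$$

The projections give $C(X\times Y)\le\min\{C(X),C(Y)\}$. By analogy with Hedetniemi's conjecture, Simonyi [7] asked whether equality always holds. Zeiss [9] showed that it does not.

**Theorem 1** ([9, Theorem 1]). *For every integer $m\ge7$ there is a graph $G$, on $2m+66$ vertices, such that*

$$C(G\times K_m)\le m-\tfrac14<m=C(K_m)<C(G).$$

**Theorem 2** ([9, Theorem 3]). *For every sufficiently large integer $m$ there is a connected graph $G$ with $C(G)\ge m+1$ and*

$$C(G\times K_m)\le\exp\!\left(O\!\left(\sqrt{\log m}\;\frac{(\log\log m)^2}{\log\log\log m}\right)\right).$$

To my knowledge, the proofs in [9] are the only previous ones. They work with the asymptotic spectrum of graphs and import three results:

- Zuiddam's duality theorem [10], which depends on Strassen's theory of asymptotic spectra;
- Vrana's theorem that the probabilistic refinements of spectral points form a convex set [8];
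- Vrana's maximum rule for disjoint unions [8].

In Theorem 1 the spectrum is used both to bound $C(G\times K_m)$ from above and to bound $C(G)$ from below.

**What is new.** We prove both theorems without the spectrum.

1. The product bounds follow from Lemma 3 below, which is proved by erasing some letters of a code and filling in the blanks.
2. The bound $C(G)>m$ follows from linear inequalities for one convergent series.
3. We describe the example by Hamming distance. The character-sum and eigenvalue computations of [9, Lemmas E.1 and E.3] are then replaced by one observation: sign vectors of length 8 that differ in 4 places are orthogonal.

The proof of Theorem 1 quotes no outside result. The proof of Theorem 2 quotes only Chebyshev's estimate for primes.

The graph for Theorem 1 is Zeiss's, up to isomorphism, and the graph for Theorem 2 is a variant of his. We do not revisit his refinements for non-complete factors [9, Theorem 2] or his statements about spectral points. Schrijver [6] earlier removed the spectrum from a different theorem on Shannon capacity, and Lemma 3 shares his device of padding with optimal codes and then dividing them out. The filling step is the usual lexicographic product of codes (compare [8, Section 3]).

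## 2. Tools

Write $X\sqcup Y$ for the disjoint union and $X+Y$ for the *join*, which is the disjoint union with all edges between $X$ and $Y$ added. We set $X^0=K_1$ and omit any summand $K_0$. Directly from the definitions,

$$W(X+Y)=WX+WY,\qquad \omega(X+Y)=\omega(X)+\omega(Y).$$

We need the two classical upper bounds on capacity, and include their proofs.

**Rank bound** (Haemers [4]). *Let $M$ be a matrix over a field, indexed by $V(X)$, with $M_{xx}=1$ and with $M_{xy}=0$ whenever $x,y$ are adjacent. Then $C(X)\le\operatorname{rank}M$.*

Indeed, a code of length $n$ indexes an identity submatrix of $M^{\otimes n}$.

**Vector bound** (Lovász [5]). *Let $v_x$, $x\in V(X)$, be real unit vectors that are orthogonal for adjacent vertices. If $\langle v_x,c\rangle=1$ for all $x$, then $C(X)\le\|c\|^2$.*

Indeed, the words of a code give orthonormal vectors $v_{x_1}\otimes\dots\otimes v_{x_n}$, each having inner product 1 with $c^{\otimes n}$. By Bessel's inequality there are at most $\|c\|^{2n}$ of them.

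Now consider $(A\sqcup B)\times K_m$. A letter consists of a vertex of $A$ or $B$ together with one of $m$ *colours*. We call it an *$A$-letter* or a *$B$-letter* accordingly.

**Lemma 3 (erase and fill).** *Let $\mathcal C$ be a code of length $n$ for $(A\sqcup B)\times K_m$ in which every word has exactly $\ell$ $B$-letters, in any positions. Then*

$$|\mathcal C|\le C(A)^{n-\ell}\,m^{\ell}.$$

*Proof.* Give each of the $n$ positions an independent, uniformly random colour. Keep a word if each of its $B$-letters has the colour of its position. Each word is kept with probability $m^{-\ell}$, so some choice of colours keeps at least $|\mathcal C|m^{-\ell}$ words. Fix such a choice. Letters of equal colour are not adjacent, and an $A$-letter is never adjacent to a $B$-letter. Hence any two kept words have adjacent $A$-letters in some position.

Now forget the colours and erase the $B$-letters. Fill the $\ell$ blanks of each kept word, from left to right, with each word of a largest code of length $\ell$ for $A$. Results from different kept words are adjacent in a position erased in neither. Different results from the same kept word are adjacent in a filled position. So the results form a code of length $n$ for $A$, and

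$$|\mathcal C|\,m^{-\ell}\,\omega(A^{\ell})\le C(A)^n.$$

Apply this inequality to the code of all concatenations of $t$ words of $\mathcal C$, and take $t$-th roots:

$$|\mathcal C|\,m^{-\ell}\,\omega(A^{t\ell})^{1/t}\le C(A)^n.$$

As $t\to\infty$, we have $\omega(A^{t\ell})^{1/t}\to C(A)^{\ell}$. ∎

## 3. Proof of Theorem 1

For $r=5,6$, let $D_r$ be the graph on the binary strings of length $r$ and odd weight, in which $x,y$ are adjacent when their Hamming distance $d(x,y)$ is 4. Let $U$ be the complement of $D_6$, so adjacency in $U$ means distance 2 or 6. Put $k=m-7$ and

$$A=U+K_k,\qquad B=D_6+D_5+K_k,\qquad G=A\sqcup B.$$

Then $G$ has $32+32+16+2k=2m+66$ vertices.

### Step 1: $C(A)\le m-1$ and $C(B)\le m-\frac13$

For a vertex $x$ of $U$ of weight $2e_x+1$, put $x'=x+e_x(1,1,1,1,1,1)\in\mathbb F_2^6$. Since $d(x,y)/2=1+e_x+e_y-x\cdot y$ over the integers,

$$x'\cdot y'\equiv x\cdot y+e_x+e_y\equiv 1+d(x,y)/2\pmod 2.$$

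So the binary matrix $(x'\cdot y')$ has ones on the diagonal, zeros on the edges of $U$, and rank at most 6. Take its direct sum with the $k\times k$ identity matrix. The rank bound gives $C(A)\le6+k=m-1$.

For a vertex $x$ of $D_r$, define vectors in $\mathbb R^8$ by

$$v_x=\frac1{\sqrt8}\bigl((-1)^{x_1},\dots,(-1)^{x_r},\underbrace{1,\dots,1}_{8-r}\bigr),\qquad c_r=\frac{\sqrt8}{8-r}\bigl(0,\dots,0,\underbrace{1,\dots,1}_{8-r}\bigr).$$

The $v_x$ are unit vectors, orthogonal at distance 4. Also $\langle v_x,c_r\rangle=1$ and $\|c_r\|^2=8/(8-r)$. Place the vectors for $D_6$, the vectors for $D_5$, and the standard basis for $K_k$ in the three summands of $\mathbb R^8\oplus\mathbb R^8\oplus\mathbb R^k$. With $c=(c_6,c_5,1,\dots,1)$, the vector bound gives

$$C(B)\le 4+\tfrac83+k=m-\tfrac13.$$

### Step 2: $C(G\times K_m)\le m-\frac14$

Take a code of length $n$ for $G\times K_m$, and let $\mathcal C_\ell$ consist of its words with exactly $\ell$ $B$-letters. Apply Lemma 3 as stated, and again with $A$ and $B$ exchanged. By Step 1 and the AM–GM inequality,

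$$|\mathcal C_\ell|\le(m-1)^{n-\ell}m^{\ell}\le\Bigl(m-\frac{n-\ell}{n}\Bigr)^n,\qquad |\mathcal C_\ell|\le\bigl(m-\tfrac13\bigr)^{\ell}m^{n-\ell}\le\Bigl(m-\frac{\ell}{3n}\Bigr)^n.$$

Use the first bound if $\ell\le3n/4$ and the second otherwise. In both cases $|\mathcal C_\ell|\le(m-\frac14)^n$. The code therefore has at most $(n+1)(m-\frac14)^n$ words. Take $n$-th roots and let $n\to\infty$.

### Step 3: $C(G)>m$

We use two short codes:

$$K_{32}\subseteq D_6U,\qquad K_{16}\subseteq D_5^{\,3}.\tag{1}$$

The first consists of the pairs $(x,x)$, since $U$ and $D_6$ are complementary.

The second is the Greenwood–Gleason colouring of $K_{16}$ [3]. Write $\mathbb F_{16}^{\times}=\langle\zeta\rangle\times\langle\gamma\rangle$, with $\zeta$ of order 5 and $\gamma$ of order 3. Since $\zeta$ lies in no proper subfield, the linear map $x\mapsto\sum_{i=1}^5x_i\zeta^i$ sends $\mathbb F_2^5$ onto $\mathbb F_{16}$. Its kernel is $\{00000,11111\}$, and it sends the five strings of weight 4 to the five powers of $\zeta$. It therefore identifies $D_5$ with the graph on $\mathbb F_{16}$ in which $a,b$ are adjacent when $a-b\in\langle\zeta\rangle$. For $a\ne b$, one of $a-b$, $\gamma(a-b)$, $\gamma^2(a-b)$ lies in $\langle\zeta\rangle$. So the 16 words $(a,\gamma a,\gamma^2a)$ form a code.

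Suppose now that $C(G)\le m$. Fix a real number $u>7$, so that $u+k>m$. For every graph $W$ define

$$f(W)=\sum_{n\ge0}\frac{\omega(WG^n)}{(u+k)^n}.$$

The sum is positive. It is finite because $\omega(WG^n)\le|V(W)|\,\omega(G^n)\le|V(W)|\,m^n$. Like each of its terms, $f$ is additive over joins and monotone under taking subgraphs. In particular, $f(WK_j)=jf(W)$. Shifting the index of summation gives

$$f(WG)\le(u+k)f(W).$$

Both $A$ and $B$ are subgraphs of $G$, so the same bound holds for $f(WA)$ and $f(WB)$. Expand the joins and subtract $kf(W)$. For every $W$ we obtain

$$f(WU)\le uf(W),\qquad f(WD_6)+f(WD_5)\le uf(W).\tag{2}$$

By (1), and the first inequality in (2) applied to $WD_6$,

$$32f(W)\le f(WD_6U)\le uf(WD_6).$$

Substituting this into the second inequality in (2) gives

$$f(WD_5)\le\Bigl(u-\frac{32}{u}\Bigr)f(W).$$

Apply this with $W=K_1$, $D_5$ and $D_5^2$, and use (1) again:

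$$16f(K_1)\le f(D_5^{\,3})\le\Bigl(u-\frac{32}{u}\Bigr)^3f(K_1).$$

Thus $16\le(u-32/u)^3$ for every $u>7$. Letting $u\to7$ gives $16\le(17/7)^3<(5/2)^3<16$, a contradiction.

Hence $C(G)>m$. Since $C(K_m)=m$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

As in [9], the construction adapts the polynomial method of Frankl–Wilson [2] and Alon [1]. Let $m$ be large, put $P=\lceil\sqrt{\log_2(m+1)}\,\rceil$, and let $h$ be the least positive integer with $h!\ge P$. Then $h=O(\log P/\log\log P)$.

Let $\Pi$ be the set of primes in $(P,2P]$, and put $s=|\Pi|\le P$. Chebyshev's estimate states that $s\ge c_0P/\log P$ for an absolute constant $c_0>0$ and all large $P$. In particular, $h<s$.

Put $L=P^{h+1}$. For each $h$-element subset $S\subset\Pi$, let $A_S$ be the graph on $\{0,1\}^L$ in which $x,y$ are adjacent when no prime in $\Pi\setminus S$ divides $d(x,y)$. Let $F$ be the disjoint union of these graphs. Their number is

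$$N=\binom sh\le\frac{P^h}{h!}\le P^{h-1}.$$

**The capacity of $F$.** An integer between 1 and $L$ has at most $h$ prime divisors in $\Pi$. So any two distinct strings are adjacent in some $A_S$. For each string $x$, list its $N$ copies in $F$ in a fixed order. These $2^L$ words form a code, and hence

$$C(F)\ge2^{L/N}\ge2^{P^2}\ge m+1.$$

**The capacity of $F\times K_m$.** For $p\in\Pi$, let $F_p$ be the disjoint union of those $A_S$ with $p\notin S$. Consider the matrix modulo $p$, indexed by the vertices of $F_p$, with entries $1-d(x,y)^{p-1}$. It has ones on the diagonal and, by Fermat's little theorem, zeros on the edges. For fixed $x$, the distance $d(x,y)$ is an affine function of $y_1,\dots,y_L$. Each row is therefore a polynomial of degree at most $p-1$ in these variables. There are at most $(L+1)^{p-1}$ monomials of such degree, so the rank bound gives

$$C(F_p)\le R:=(L+1)^{2P}.$$

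Take a code of length $n$ for $F\times K_m$. Each letter lies outside $F_p\times K_m$ for exactly $h$ of the $s$ primes $p$. By averaging, for each word we can choose a prime $p$ such that the number $\ell$ of its letters outside $F_p\times K_m$ is at most $hn/s$.

Sort the words by the pair $(p,\ell)$. There are at most $s(n+1)$ classes. By Lemma 3, with $A=F_p$ and $B$ the rest of $F$, each class has at most $R^nm^{hn/s}$ words. Hence $C(F\times K_m)\le Rm^{h/s}$. Since $\log m\le P^2$,

$$\log C(F\times K_m)\le2P\log(L+1)+\frac{hP^2}{s}=O(Ph\log P)=O\!\left(\sqrt{\log m}\;\frac{(\log\log m)^2}{\log\log\log m}\right).$$

**Connectedness.** The graph $G=F+K_1$ is connected, and $C(G)\ge C(F)\ge m+1$. Put $Y=F\times K_m$. Identifying the $m$ pairwise nonadjacent letters that use the new vertex gives a homomorphism $G\times K_m\to Y+K_1$. A homomorphism maps codes injectively to codes, and

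$$\omega\bigl((Y+K_1)^n\bigr)=\sum_{j=0}^n\binom nj\omega(Y^j)\le\bigl(C(Y)+1\bigr)^n.$$

So $C(G\times K_m)\le C(F\times K_m)+1$, and the additional 1 is absorbed by the implied constant. ∎

## References

1. N. Alon, The Shannon capacity of a union, *Combinatorica* 18 (1998), 301–310.
2. P. Frankl and R. M. Wilson, Intersection theorems with geometric consequences, *Combinatorica* 1 (1981), 357–368.
3. R. E. Greenwood and A. M. Gleason, Combinatorial relations and chromatic graphs, *Canad. J. Math.* 7 (1955), 1–7.
4. W. Haemers, An upper bound for the Shannon capacity of a graph, in *Algebraic Methods in Graph Theory* (Szeged, 1978), Colloq. Math. Soc. János Bolyai 25, 267–272.
5. L. Lovász, On the Shannon capacity of a graph, *IEEE Trans. Inform. Theory* 25 (1979), 1–7.
6. A. Schrijver, On the Shannon capacity of sums and products of graphs, *Indag. Math.* 34 (2023), 37–41.
7. G. Simonyi, Shannon capacity and the categorical product, *Electron. J. Combin.* 28(1) (2021), P1.51.
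8. P. Vrana, Probabilistic refinement of the asymptotic spectrum of graphs, *Combinatorica* 41 (2021); arXiv:1903.01857.
9. J. A. Zeiss, Hedetniemi's conjecture for Shannon OR-capacity: counterexamples and asymptotic separation, arXiv:2610.41977 (2026).
10. J. Zuiddam, The asymptotic spectrum of graphs and the Shannon capacity, *Combinatorica* 39 (2019); arXiv:1807.00169.
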